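\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,setspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{\mathsf T}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
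\newcommand{\bY}{\mathbf Y}
\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\ybar}{\bar{\mathbf y}}
\newcommand{\cU}{\mathcal U}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Robust Intervention in Network Equilibrium\\ under Arbitrary Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker (DM) intervenes in a network game. She knows the mean of each link and bounds on its variance and range, and an adversarial Nature chooses the joint distribution. Jeong, Lim, and Shin (2025) solved this problem for one round of interaction and left higher orders open. We treat the full equilibrium, with links of either sign and arbitrary dependence. One semidefinite program yields an intervention whose worst-case loss is within a factor $1+\eps$ of the best loss attainable when link errors are scaled up by $O(\eps^{-1}\sqrt{\log\kappa})$. Here $\kappa$ bounds the network multiplier, and the constant does not depend on the number of agents. At that scale Nature needs only one common shock, so the rank-1 property of the one-round model holds approximately at all orders. The square root is optimal: at a scale of order smaller than $\sqrt{\log\kappa}$, every fixed approximation ratio is NP-hard to attain. The proof rests on a new Grothendieck-type inequality for resolvents.
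\end{abstract}

\noindent\textbf{Keywords:} correlation uncertainty; Leontief inverse; network games; robust optimization

\onehalfspacing

\section{Introduction}

A subsidy to one firm raises the output of its suppliers. Their own suppliers respond in turn, and part of the effect eventually returns to the firm. An authority that designs such a policy cares about the equilibrium at the end of this process, but it rarely knows the network that produces it. It may have an estimate and a standard error for every link while knowing almost nothing about how the errors move together.

\citet{JLS} model this situation as a zero-sum game between a decision maker (DM) and an adversarial Nature, who selects the correlations. When an allocation $\bx$ passes through the network $\bG$ once, they show that the links into each agent have a rank-1 covariance matrix in the worst case, and they characterize the robust intervention. They also study a second-order approximation with independent rows. Their argument stops at order three, and they leave higher-order interactions as an open problem. The outcome in a network game or an input-output economy is $(\bI-\bG)^{-1}\bx$, which contains every order.

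In this paper we study that outcome with no truncation, no sign restrictions, and no independence assumptions. An exact solution is out of reach, since we show that the problem is NP-hard even to approximate. We therefore use the standard yardstick of robust optimization. A policy is evaluated under the true uncertainty and compared with the best policy for link errors that are $K$ times larger. The question is how large $K$ must be.

The answer is $K\asymp\sqrt{\log\kappa}$. Here $\kappa$ bounds the network multiplier; it is $2/(1-\beta)$ when all networks under consideration have norm at most $\beta<1$. We give a semidefinite program that attaches a risk price to each agent's equilibrium activity. Its solution is within a factor $1+\eps$ of optimal once $K$ is of order $\eps^{-1}\sqrt{\log\kappa}$, provided that the network is stable at that scale. Moreover, a single common shock at scale $K$ is, up to the same factor, as harmful as any dependence structure at scale one (Theorem~\ref{thm:main}). Conversely, unless $\mathrm P=\mathrm{NP}$, no polynomial-time method attains any fixed ratio with $K$ of smaller order (Theorem~\ref{thm:hard}).

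Section~\ref{sec:examples} shows that cutting off the expansion of $(\bI-\bG)^{-1}$ at a fixed order requires $K$ to be a power of $\kappa$. Section~\ref{sec:ext} contains two extensions. The first is the general inequality behind our results, which applies to linear systems with non-repeated real uncertain parameters. The second concerns supply chains, where the threshold is the square root of the number of uncertain stages.

\subsection{Related Literature}

The paper draws on three lines of work.

\medskip\noindent\textbf{Intervention in networks.} \citet{BCZ} and \citet{GGG} study targeting in linear-quadratic games on a known network. \citet{PO} design interventions from a graphon, and \citet{GGGTT} seek policies that succeed with high probability given a noisy observation of the network. \citet{CDCF} let an adversary correlate additive shocks in a known network, so that the equilibrium is linear in the uncertain quantities. We follow \citet{JLS} in placing the uncertainty on the links, which makes the equilibrium a rational function of them.

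\medskip\noindent\textbf{Robustness to correlation.} Worst cases over joint distributions with given marginal information appear in screening \citep{Carroll}, in auctions \citep{HeLi}, and in stochastic optimization \citep{ADSY}. A recurring question is whether a simple dependence structure is nearly the worst one. Theorem~\ref{thm:main} answers it for network equilibria.

\medskip\noindent\textbf{Uncertain linear systems.} Our program is a version of the diagonal scaling bound of \citet{Doyle}, which \citet{EL} and \citet{CE} apply to uncertain equations. Its validity is classical, and our contribution is to determine its accuracy. When the uncertainty enters affinely, such bounds are accurate within universal constants \citep{Nesterov,BTN,HKMS}. When it enters through an inverse, the known results are largely negative. Deciding invertibility is NP-hard \citep{PR}, the version with repeated real parameters is hard to approximate \citep{Fu}, and the scaling bound for complex parameters can be arbitrarily loose \citep{Treil}. We know of no earlier dimension-free guarantee for the worst-case solution of a general stable system with real interval uncertainty. Our proofs use the Gaussian argument of \citet{BTN}, the sign patterns of \citet{Rohn}, and the lattice form of Grothendieck's inequality due to \citet{Krivine74}. The new ingredients are Lemma~\ref{lem:scalar} and the reduction in Theorem~\ref{thm:hard}.

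\section{Model}

\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. Absolute values and the order $\le$ are entrywise, and $\preceq$ is the semidefinite order. For a vector $\bw$ and an index set $S$, the vector $\bw_S$ agrees with $\bw$ on $S$ and vanishes elsewhere. Logarithms are natural.

\medskip\noindent\textbf{Network, equilibrium, and intervention.} There are $n$ agents. The DM chooses $\bx\in\R^n$, and agent $i$ best responds to the others by choosing $y_i=x_i+\sum_j\bG_{ij}y_j$. The equilibrium is
\[
\by=(\bI-\bG)^{-1}\bx .
\]
The network is $\bG=\bM+\bU$, where the mean $\bM$ is known, $\bI-\bM$ is invertible, and the error $\bU$ is random. The DM knows a nonnegative matrix $\bV=(v_{ij})$ of bounds on the standard deviations. The set of uncertain links is $J=\{(i,j):v_{ij}>0\}$. She also knows a number $\tau\ge1$ such that $|\bU|\le\tau\bV$.\footnote{Some bound on the range is unavoidable. Take two agents with $\bM=0$, and let $\bG_{12}=\bG_{21}$ equal $u$ or $-u$ with probability $v^2/(2u^2)$ each and $0$ otherwise, where $v<1$. The variances are $v^2$, but as $u\to1$ the expected loss diverges for every $\bx\ne0$.}

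\medskip\noindent\textbf{Adversarial Nature and the DM's problem.} For a scale $K\ge1$, let $\cU_K=\{\bU:|\bU|\le K\tau\bV\}$. Let $\cP_K$ be the set of all distributions on $\cU_K$ with
\[
\E[\bU_{ij}]=0\quad\text{and}\quad\E[\bU_{ij}^2]\le K^2v_{ij}^2\qquad\text{for all }i,j.
\]
The DM moves first, Nature then selects a distribution, and the agents play the equilibrium of the realized network. Given a target $\bz$, a reference allocation $\bx^0$, and a cost matrix $\bC\succeq0$, the worst-case loss is
\begin{equation}\label{eq:f}
f_K(\bx)=\sup_{\cP_K}\ \E\|\by-\bz\|^2+\|\bC^{1/2}(\bx-\bx^0)\|^2 .
\end{equation}
The DM's actual problem is to minimize $f_1$. Larger scales serve as benchmarks.

A distribution in $\cP_K$ is a \emph{common shock} if
\[
\bU_{ij}=\xi\,s_i\,t_j\,v_{ij}
\]
for fixed signs $s_i,t_j\in\{\pm1\}$ and one scalar random variable $\xi$. The links into agent $i$ then have covariance matrix $\E[\xi^2]\,\bq_i\bq_i^\trans$ with $\bq_i=(t_jv_{ij})_j$. This is the rank-1 form found by \citet{JLS}. Let $f_K^\circ\le f_K$ denote the loss \eqref{eq:f} when Nature is restricted to common shocks.

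\section{Analysis}

\subsection{Decomposition and Assumptions}

\noindent\textbf{Decomposition.} Let $\bR=(\bI-\bM)^{-1}$, and let $\ybar=\bR\bx$ be the equilibrium of the mean network. Then
\begin{equation}\label{eq:dec}
\by-\ybar=\bR\,\bU\,\by .
\end{equation}
The errors act on the realized outcome $\by$, which itself depends on the errors. The loss therefore involves joint moments of all orders.

\medskip\noindent\textbf{Risk prices.} Give each uncertain link a weight $\theta_{ij}>0$, and set
\[
a_i=\sum_{j:(i,j)\in J}\theta_{ij},\qquad d_j=2\sum_{i:(i,j)\in J}\frac{v_{ij}^2}{\theta_{ij}},\qquad h_j=\frac1{1+\tau^2d_j}.
\]
Let $\Theta$ be the set of weights that satisfy
\begin{equation}\label{eq:lmi}
\diag(a)\preceq(\bI-\bM)\diag(h)(\bI-\bM)^\trans .
\end{equation}
We call $d_j$ the \emph{risk price} of agent $j$. For $\eps\in(0,1/3]$, define
\begin{align*}
\cR(\ybar)&=\inf_{\theta\in\Theta}\sum_jd_j\bar y_j^2,\\
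\hat f(\bx)&=(1+\eps)\|\bR\bx-\bz\|^2+(1+\eps^{-1})\,\cR(\bR\bx)+\|\bC^{1/2}(\bx-\bx^0)\|^2 .
\end{align*}
If $\bM=0$ and feedback is ignored by setting $h_j=1$, then $\cR(\bx)=2\sum_i(\sum_jv_{ij}|x_j|)^2$. This is twice the worst-case variance in the one-round model.

\medskip\noindent\textbf{Assumption.} We use one condition.
\begin{itemize}
\item[] \textbf{\textsf{Property S}} (stability at scale $K$ with multiplier $\kappa$). There is a positive definite matrix $\bH$ such that, for all $\bU\in\cU_K$ and $\by\in\R^n$,
\[
\langle\bH\by,(\bI-\bG)\by\rangle\ge\|\by\|^2\qquad\text{and}\qquad\|\bH\|\,\|\bI-\bG\|\le\kappa .
\]
\end{itemize}
In words, continuous-time best-response dynamics have a common quadratic Lyapunov function. The number $\kappa\ge1$ bounds the condition number of $\bI-\bG$. The DM does not need to know $\bH$.

The usual contraction conditions imply \textsf{Property S}. If $\|\bG\|\le\beta<1$ on $\cU_K$, take $\bH=\bI/(1-\beta)$ and $\kappa=2/(1-\beta)$. If the row sums of $\bW=|\bM|+K\tau\bV$ are at most $\beta<1$, as in input-output and learning models, one can take $\kappa=4n^{3/2}/(1-\beta)$.\footnote{Let $\pi=(\bI-\bW^\trans)^{-1}\mathbf 1$ and $\bH=2\diag(\pi)$. Then $\sum_{ij}\pi_i\bW_{ij}|y_iy_j|\le\frac12\sum_i(\beta\pi_i+\pi_i-1)y_i^2\le\sum_i(\pi_i-\frac12)y_i^2$. Also $\sum_i\pi_i\le n/(1-\beta)$ and $\|\bI-\bG\|\le2\sqrt n$.}

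\subsection{Characterization of a Near-Optimal Robust Intervention}

\noindent\textbf{A guarantee against every correlation structure.} The first result is a standard scaling argument.

\begin{proposition}[Safe Intervention]\label{prop:safe}
Suppose $\Theta\ne\emptyset$. Then $\bI-\bG$ is invertible on $\cU_1$, and $f_1(\bx)\le\hat f(\bx)$ for all $\bx$. The function $\hat f$ has a unique minimizer $\hat\bx$. Minimizing it is a semidefinite program with one matrix inequality of order $n$ and $O(n^2)$ second-order cone constraints.
\end{proposition}

For given risk prices, the minimizing intervention solves the linear system
\[
\Big(\bR^\trans\big[(1+\eps)\bI+(1+\eps^{-1})\diag(d)\big]\bR+\bC\Big)\bx=(1+\eps)\bR^\trans\bz+\bC\bx^0 .
\]
Thus the DM acts as if the network were $\bM$ and she were taxed on each agent's squared equilibrium activity.

\medskip\noindent\textbf{Accuracy and the worst-case scenario.} Our main result shows that this guarantee is nearly the best available, and that a common shock demonstrates it.

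\begin{theorem}[Near-Optimality and Rank-1 Worst Case]\label{thm:main}
There is an absolute constant $c_1$ with the following property. Let $\eps\in(0,1/3]$, and suppose that \textsf{Property S} holds at scale $K$ with multiplier $\kappa$, where
\[
K\ge c_1\,\eps^{-1}\sqrt{\log2\kappa}.
\]
Then $\Theta\neq\emptyset$, and for every intervention $\bx$,
\begin{equation}\label{eq:main}
f_1(\bx)\ \le\ \hat f(\bx)\ \le\ (1+5\eps)\,f_K^\circ(\bx)\ \le\ (1+5\eps)\,f_K(\bx).
\end{equation}
In particular, $f_1(\hat\bx)\le(1+5\eps)\min_\bx f_K(\bx)$. For rational data, $\hat f$ can be minimized within a factor $1+\delta$ in time polynomial in the input size, $\log\kappa$, and $\log(1/\delta)$.
\end{theorem}

The theorem also informs a DM who knows only that her network is stable at scale one. Applying it to $\bV/K$ shows that the program with standard deviations $\bV/K$, divided by $1+5\eps$, is a lower bound on her true loss $f_1$.

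To see where the square root comes from, imagine a stronger Nature who may draw a new network in each round of propagation. By Grothendieck's inequality, she matches the semidefinite bound if her errors are enlarged by a constant factor. The difficulty is that the actual Nature must use one network in all rounds, so walks that visit the same links in different orders can cancel.

We encode a $k$-round strategy as a single network whose link errors are matrices of order $k+1$. Let their size be a small fraction $\rho$ of what the actual Nature may use. We then replace the matrices by numbers, one group of links at a time. A suitable choice of numbers compensates for the entire first-order effect of a replacement, so each group costs only a factor $e^{O(\rho^2k)}$. The groups are chosen adaptively so that the signal entering the remaining links shrinks geometrically, and $O(\log\kappa)$ groups suffice. The total cost $e^{O(\rho^2k\log\kappa)}$ is a constant per round of propagation when $\rho$ is of order $1/\sqrt{\log\kappa}$.

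\section{Comparative Analysis and Model Implications}

\subsection{Cost of Computation}

The scale in Theorem~\ref{thm:main} is not an artifact of the semidefinite program.

\begin{theorem}[Optimality of the Scale]\label{thm:hard}
There is an absolute constant $c_2$ such that, for all integers $K,\Lambda\ge1$, it is NP-hard to find an intervention $\bx$ with
\[
f_1(\bx)\le\Lambda\min_{\bx'}f_K(\bx').
\]
This holds even if $\tau=1$, $\|\bG\|<1$ on $\cU_K$, and \textsf{Property S} holds at scale $K$ with $\log\kappa\le c_2K^2\log2\Lambda$.
\end{theorem}

Fix any ratio $\Lambda\ge2$. Together, the two theorems show that the smallest scale at which this ratio is attainable in polynomial time has order exactly $\sqrt{\log\kappa}$, unless $\mathrm P=\mathrm{NP}$. If the scale $K$ is fixed instead, the ratio must grow at least like $\kappa^{c/K^2}$ for a constant $c>0$.

The hard instances contain chains that behave like a random walk whose steps Nature can bias. A bias of $1/K$ determines the side on which the walk ends after about $K^2$ steps. A bias $K$ times larger can do no more, so scaling up the errors does not help Nature. Sustaining a signal through $K^2$ stages of a stable network takes a multiplier $e^{O(K^2)}$.

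\subsection{Truncation and Common Shocks: Two Examples}\label{sec:examples}

\noindent\textbf{Fixed orders are not enough.} Place agents $0,1,\dots,k+1$ on a directed line whose links have mean zero and $v=1/(2K)$, and let $\tau=1$. Add an agent $*$ with the known links $\bG_{*,k+1}=\alpha/2$ and $\bG_{**}=1-\alpha^2$, where $0<\alpha<1$. By the computation \eqref{eq:contract} below, \textsf{Property S} holds at scale $K$ with $\kappa=3/\alpha^2$.

Let $\bx$ be a unit allocation to agent $0$ and let $\bz=0$. An expansion of $\by$ to order $k$, in $\bG$ or in $\bU$, never reaches agent $*$. It predicts $\|\by\|^2\le4/3$ even at scale $K$. At scale one, however, Nature can obtain $y_*^2=\kappa/(12(2K)^{2k+2})$. An expansion of order $k$ is therefore safe only if $K$ is at least of order $\kappa^{1/(2k+2)}$.

\medskip\noindent\textbf{A common shock is not exactly worst.} Let agents $1,2,3$ receive links $U_1,U_2,U_3$ from agent $0$, each with mean zero and standard deviation bound $v$. Three more agents have outcomes $y_1-y_2$, $y_2-y_3$, and $y_3-y_1$. Let both $\bx$ and $\bz$ be the unit vector of agent $0$. Then
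\[
\|\by-\bz\|^2=4(U_1^2+U_2^2+U_3^2)-(U_1+U_2+U_3)^2 .
\]
A common shock yields at most $11v^2$ in expectation. If $\tau\ge\sqrt{3/2}$, a uniformly random permutation of $v\sqrt{3/2}\,(1,-1,0)$ is admissible and yields $12v^2$. So the exact rank-1 property does not carry over to the joint distribution of links in equilibrium.

\subsection{Model Implications}

\noindent\textbf{Stress testing.} Theorem~\ref{thm:main} supports a simple form of stress test. A regulator who examines only scenarios in which all links move together, with signs $s_it_j$, misses essentially nothing if she enlarges the scenarios by a factor of order $\sqrt{\log\kappa}$. The shock in our proof is a rare event in which every link moves to an end of its range.

\medskip\noindent\textbf{Scope.} The results identify an order of growth. We have not optimized the constants, and our proof gives a very large $c_1$, about $2\times10^7$. The guarantee in Proposition~\ref{prop:safe} does not involve this constant. Also, Nature may perturb $\bG_{ij}$ and $\bG_{ji}$ separately. If she is restricted to symmetric errors, the guarantee remains valid, but we do not claim that it is then near-optimal.

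\section{Extensions}\label{sec:ext}

\subsection{General Uncertain Linear Systems}

Theorem~\ref{thm:main} follows from an inequality that does not refer to networks. Consider real matrices $\bA$ and $\bT$, a real vector $\bb$, and the system $\bu=\Delta(\bb+\bA\bu)$ with output $\bT\bu$. The matrix $\Delta$ is real, diagonal, and uncertain. For $\gamma>0$, define
\begin{equation}\label{eq:sdp}
\mathrm{SDP}_\gamma=\inf\big\{\langle\bb,\bD\bb\rangle:\ \bD\succ0\text{ diagonal},\ \ \bD\succeq\bT^\trans\bT+\gamma^2\bA^\trans\bD\bA\big\}.
\end{equation}
If $\|\Delta\|\le\gamma/\sqrt2$, then $\langle\bu,\bD\bu\rangle\le\gamma^2\langle\bb,\bD\bb\rangle+\gamma^2\langle\bA\bu,\bD\bA\bu\rangle$. Hence $\|\bT\bu\|^2\le\gamma^2\,\mathrm{SDP}_\gamma$. The next theorem is a converse that holds in every dimension.

\begin{theorem}[Grothendieck Inequality for Resolvents]\label{thm:res}
Let $\|\bA\|\le1$ and $\kappa\ge1$. Suppose that the number $F$ satisfies $\|\bT\|\,\|\bb\|\le\kappa F$ and
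\[
\|\bT(\bI-\Delta\bA)^{-1}\Delta\bb\|\le F\quad\text{for all real diagonal }\Delta\text{ with }\|\Delta\|\le\tfrac18 .
\]
Put $L=\lceil4\log2\kappa\rceil$ and $\gamma=1/(192000\sqrt L)$. Then $\gamma^2\,\mathrm{SDP}_\gamma\le4F^2$.
\end{theorem}

\subsection{Supply Chains}

Say that the network has \emph{depth} at most $\ell$ if no directed walk along possibly nonzero links uses uncertain links more than $\ell$ times. A supply chain with $\ell$ uncertain stages is an example. In this case no stability assumption is needed.

\begin{proposition}[Bounded Depth]\label{prop:depth}
If the depth is at most $\ell\ge1$ and $K\ge c_1\eps^{-1}\sqrt\ell$, then \eqref{eq:main} holds for every $\bx$. Conversely, the problem in Theorem~\ref{thm:hard} is NP-hard on networks of depth at most $c_2K^2\log2\Lambda$.
\end{proposition}

\section{Conclusion}

We have studied robust intervention when effects propagate through the whole equilibrium and Nature may correlate the links in any way. The two main features of the one-round model survive in approximate form: the DM can solve a convex program, and Nature can rely on a single shock. The price is an enlargement of the errors by the square root of the logarithm of the network multiplier, and no efficient method can reduce this order unless $\mathrm P=\mathrm{NP}$. Sharp constants remain open. So do the cases of symmetric errors and of link ranges that are not proportional to the standard deviations.

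\singlespacing
\appendix
\onehalfspacing
\numberwithin{equation}{section}
\section{Proofs}

\subsection*{Proof of Proposition~\ref{prop:safe}}

\begin{proof}
Fix $\theta\in\Theta$, $\bU\in\cU_1$, and any solution of $\by=\bx+\bG\by$. Put $\bw=\bU\by$ and $\eta=\by-\ybar=\bR\bw$. Note that $w_i=0$ whenever $a_i=0$. Condition \eqref{eq:lmi} says that $\|\diag(h)^{-1/2}\bR\diag(a)^{1/2}\|\le1$. Using this, the Cauchy--Schwarz inequality, and $y_j^2\le2\bar y_j^2+2\eta_j^2$, we get
\[
\sum_j(1+\tau^2d_j)\eta_j^2\le\sum_{a_i>0}\frac{w_i^2}{a_i}\le\sum_{J}\frac{\bU_{ij}^2y_j^2}{\theta_{ij}}\le2\sum_J\frac{\bU_{ij}^2\bar y_j^2}{\theta_{ij}}+\tau^2\sum_jd_j\eta_j^2 .
\]
Hence $\|\eta\|^2\le2\sum_J\bU_{ij}^2\bar y_j^2/\theta_{ij}$. Taking $\bx=0$ shows that $\bI-\bG$ is invertible. Taking expectations gives $\E\|\eta\|^2\le\cR(\ybar)$ for every distribution in $\cP_1$. Since $\|\by-\bz\|^2\le(1+\eps)\|\ybar-\bz\|^2+(1+\eps^{-1})\|\eta\|^2$, we obtain $f_1\le\hat f$.

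The right side of \eqref{eq:lmi} is increasing in $h$. We may therefore treat $h>0$ as a variable subject to
\[
h_j^2+2\tau^2\sum_iv_{ij}^2h_j^2/\theta_{ij}\le h_j .
\]
These constraints and the objective are sums of quadratic-over-linear terms, and \eqref{eq:lmi} is linear in $(\theta,h)$. This gives the semidefinite program, and it shows that $\Theta$ and $\cR$ are convex. As $\bR$ is invertible, $\hat f$ is finite, strictly convex, and coercive.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

The proof uses Theorem~\ref{thm:res}, which is proved independently below.

\begin{proof}
Fix $\bx$. Write $\bar v_e=K\tau v_{ij}$ for a link $e=(i,j)\in J$, and let
\[
F=\max_{\bU\in\cU_K}\|\by-\ybar\| .
\]
Let $\gamma$ be as in Theorem~\ref{thm:res}. Since $L\le6\log2\kappa$, we can choose $c_1$ so that $\gamma K\ge40/\eps$.

\medskip\noindent\emph{Step 1: Normalizing the system.} Let $q(\by)=\langle\bH\by,(\bI-\bM)\by\rangle$. Apply \textsf{Property S} with $\bU=0$ and with $\bU_{ij}=\bar v_e\sgn((\bH\by)_iy_j)$. This gives
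\[
\|\by\|^2\le q(\by)\qquad\text{and}\qquad\sum_e\bar v_e|(\bH\by)_i||y_j|\le q(\by).
\]
We first find weights by the argument of \citet{BTN}. Let $\by$ be a centered Gaussian vector whose covariance matrix ranges over the compact convex set on which $\E q(\by)=1$. For $\omega\in(0,\infty)^J$, consider
\[
\sum_e\bar v_e\big(\omega_e\E(\bH\by)_i^2+\omega_e^{-1}\E y_j^2\big).
\]
This is convex in $\omega$ and linear in the covariance matrix. Centered jointly Gaussian variables satisfy $\E|XY|\ge\frac2\pi(\E X^2\E Y^2)^{1/2}$. So for each covariance matrix the infimum over $\omega$ is at most $\pi$. By the minimax theorem \citep{Sion}, some $\omega$ satisfies
\[
\sum_e\bar v_e\big(\omega_e(\bH\by)_i^2+\omega_e^{-1}y_j^2\big)\le4q(\by)\qquad\text{for all }\by .
\]

Next we adapt the weights to $\ybar$. Let $\phi_i=K\tau\sum_jv_{ij}|\bar y_j|$ and $\omega_e'=\omega_e+\|\bH\|^{-2}|\bar y_j|/\phi_i$, with $0/0=0$. Put $P_e=(\bar v_e\omega_e')^{1/2}$ and $Q_e=\bar v_e/(5P_e)$. Define $J\times n$ matrices by $(\bP\by)_e=P_ey_i$ and $(\bQ\by)_e=Q_ey_j$. Then
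\[
\|\bP\bH\by\|^2\le5q(\by),\qquad\|\bQ\by\|^2\le\tfrac4{25}q(\by),\qquad\|\bQ\ybar\|\le\tfrac15\|\bH\|\|\phi\| .
\]
Set $\bT=\bR\bP^\trans$, $\bA=\bQ\bT$, and $\bb=\bQ\ybar$. For $\eta=\bT\bu$ we have
\[
q(\eta)=\langle\bP\bH\eta,\bu\rangle\le\sqrt{5q(\eta)}\,\|\bu\| ,
\]
so $q(\eta)\le5\|\bu\|^2$. Hence $\|\bT\|\le\sqrt5$ and $\|\bA\|\le1$.

For diagonal $\Delta$ with $\|\Delta\|\le1/8$, the matrix $\bU=\bP^\trans\Delta\bQ$ lies in $\cU_K$. By \eqref{eq:dec}, the corresponding deviation is $\by-\ybar=\bT(\bI-\Delta\bA)^{-1}\Delta\bb$, and its norm is at most $F$. Now take $\bU_{ij}=\bar v_e\sgn(\bar y_j)$ instead. Then $(\bI-\bG)(\by-\ybar)=\phi$, so $\|\bH\|\|\phi\|\le\kappa F$. Thus $\|\bT\|\|\bb\|\le\kappa F$, and Theorem~\ref{thm:res} gives
\begin{equation}\label{eq:sdpF}
\mathrm{SDP}_\gamma\le4F^2/\gamma^2 .
\end{equation}

\noindent\emph{Step 2: Constructing risk prices.} Let $\bD$ be feasible in \eqref{eq:sdp}, and put $\theta_e=P_e^2/\bD_{ee}$. Then
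\[
\bP^\trans\bD^{-1}\bP=\diag(a),\qquad\bQ^\trans\bD\bQ=\tfrac{K^2\tau^2}{50}\diag(d).
\]
Because $\gamma^2K^2\ge50$,
\[
\bD\succeq\bT^\trans(\bI+\gamma^2\bQ^\trans\bD\bQ)\bT\succeq\bT^\trans\diag(h)^{-1}\bT .
\]
Equivalently, $\bT\bD^{-1}\bT^\trans\preceq\diag(h)$, which is \eqref{eq:lmi}. So $\theta\in\Theta$. Moreover $\sum_jd_j\bar y_j^2=50\langle\bb,\bD\bb\rangle/(K\tau)^2$, and \eqref{eq:sdpF} yields
\begin{equation}\label{eq:RF}
\cR(\ybar)\le\frac{200F^2}{\gamma^2K^2\tau^2}\le\frac{\eps^2F^2}{8\tau^2}.
\end{equation}

\noindent\emph{Step 3: Constructing the common shock.} The maximum $F$ is attained at a matrix of the form $\bU^*_{ij}=K\tau s_it_jv_{ij}$. This is due to \citet{Rohn}, and we recall the reason. The function $\langle\bc,(\bI-\bG)^{-1}\bx\rangle$ is monotone in each entry of $\bU$, so it is maximized at a vertex of $\cU_K$. Its partial derivatives are $p_iy_j$, where $\bp=(\bI-\bG^\trans)^{-1}\bc$. For generic $(\bc,\bx)$, neither $\bp$ nor $\by$ has a zero entry at any vertex. A maximizing vertex then has the signs $\sgn(p_i)\sgn(y_j)$. By continuity, such sign patterns attain the maximum for all $(\bc,\bx)$. It remains to maximize $\langle\bc,\by-\ybar\rangle$ over unit vectors $\bc$.

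Let $\bU$ equal $\bU^*$ or $-\bU^*$ with probability $\eps/(2\tau^2)$ each, and $0$ otherwise. This is a common shock in $\cP_K$. Write $r=\|\ybar-\bz\|$. At $\bU^*$ we have $\|\by-\bz\|^2\ge(F-r)^2\ge F^2/2-r^2$. Using $\tau\ge1$ and \eqref{eq:RF},
\[
\E\|\by-\bz\|^2\ge\Big(1-\frac{3\eps}2\Big)r^2+\frac{\eps F^2}{4\tau^2}\ge\Big(1-\frac{3\eps}2\Big)r^2+\frac2\eps\,\cR(\ybar).
\]
For $\eps\le1/3$ we have $1+\eps\le(1+5\eps)(1-3\eps/2)$ and $1+\eps^{-1}\le2/\eps$. Hence $\hat f(\bx)\le(1+5\eps)f_K^\circ(\bx)$. Proposition~\ref{prop:safe} completes \eqref{eq:main}.

\medskip\noindent\emph{Step 4: Running time.} By \eqref{eq:lmi}, every $\theta\in\Theta$ has $\theta_e\le\|\bI-\bM\|^2$. Every diagonal $\bD$ with entries in $[6,12]$ is feasible in \eqref{eq:sdp}, and $Q_e\le\sqrt\kappa$. By Step 2, $\Theta$ therefore contains a box whose lower endpoints and side lengths are at least $v_e^2/(300\kappa)$. Mixing with a point of this box shows that imposing $\theta_e\ge\delta v_e^2/(300\kappa)$ increases $\hat f$ by a factor of at most $1/(1-\delta)$. The same bounds place $\cR(\ybar)$ within exponentially bounded factors of the rational quadratic form $\sum_Jv_{ij}^2\bar y_j^2$. So either $\min\hat f=0$ and $\hat\bx$ solves a system of linear equations, or $\min\hat f$ is at least exponentially small. Finally, $\hat f(\hat\bx)\le\hat f(0)$ bounds $\|\hat\bx\|$. With these bounds the ellipsoid method \citep{GLS} runs in the stated time.
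\end{proof}

\subsection*{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
We use the following result of \citet{BK}. There are rational constants $1/2\le\mu_0<\mu_1$ for which it is NP-hard to distinguish 3-regular graphs (parallel edges allowed) of two types. In a YES instance, some cut contains at least a fraction $\mu_1$ of the edges. In a NO instance, no cut contains more than a fraction $\mu_0$. By taking disjoint copies, we may assume that the number $n_0$ of vertices is a square.

Fix a rational $\eps_0\in(0,1/2)$ with $\mu_1(1-\eps_0)^2\ge\mu_0(1+\eps_0)$. Let $m=\lceil2K^2/\eps_0\rceil$, and let $k$ be the least integer with $(1+\eps_0)^k\ge12\Lambda$.

\medskip\noindent\emph{Switches.} We build a layered linear circuit in which each uncertain parameter is the weight of one link. A switch places its scalar input at position $0$ of a vector $(w_j)_{|j|\le m}$. It then repeats the following pair of layers $m$ times, with new parameters $\delta_j$ each time:
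\[
w_j\mapsto(w_j,\tilde w_j)=(w_j,\delta_jw_j),\qquad w_j^{\rm new}=\tfrac12(w_{j-1}+\tilde w_{j-1})+\tfrac12(w_{j+1}-\tilde w_{j+1}).
\]
Its output is $\sum_j\sgn(j)w_j$. If all $|\delta_j|\le1$, these layers describe a random walk that moves right with probability $(1+\delta_j)/2$. The switch therefore multiplies its input by a gain in $[-1,1]$. If all parameters equal $1/K$, the endpoint of the walk has mean $m/K$ and variance at most $m$. By Chebyshev's inequality, the gain is then at least $1-2K^2/m\ge1-\eps_0$. Reversing the signs of the parameters reverses the gain.

\medskip\noindent\emph{Blocks.} Let $\bB$ be the Laplacian of the graph, so $\bB\succeq0$ and $\|\bB\|\le6$. A block multiplies its scalar input by $\mathbf1/\sqrt{n_0}$ and passes each coordinate through a switch. It then applies $\bB$, passes each coordinate through another switch, and applies $\mathbf1^\trans/\sqrt{n_0}$. Its gain is $\langle\phi',\bB\phi\rangle/n_0$, where $\phi$ and $\phi'$ are the vectors of switch gains. The maximum of its absolute value over $\phi,\phi'\in[-1,1]^{n_0}$ is six times the largest fraction of edges in a cut.

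Connect $k$ blocks in series. Let $g$ be the total gain, and put $g_0=(6\mu_0)^k$. In a NO instance, $|g|\le g_0$ whenever all parameters lie in $[-1,1]$. In a YES instance, some choice of parameters in $\{\pm1/K\}$ gives $g\ge(1+\eps_0)^kg_0\ge12\Lambda g_0$.

\medskip\noindent\emph{The network.} The circuit has $O(mk)$ layers. For parameters in $[-1,1]$, the matrix of layer $t$ has norm at most $\gamma_t$, where $\gamma_t=2m$ for the output layers of switches and $\gamma_t=6$ otherwise. Make each node an agent, and divide the weights of layer $t$ by $2\gamma_t$. Give each parameter mean zero and standard deviation bound $1/K$, with $\tau=1$.

Put $\Pi=\prod_t2\gamma_t$ and $\alpha=g_0/(2\Pi)$. Then $\alpha<1$ and $\log(1/\alpha)=O(mk)=O(K^2\log2\Lambda)$. Add an agent $*$ with $\bG_{**}=1-\alpha^2$ and a link of weight $\alpha/2$ from the output node. With $\bE=\diag(1,\dots,1,\alpha)$, we have $\bG=\bI-\bE^2+\bE\bN\bE$, where $\|\bN\|\le1/2$ on $\cU_K$. By the Cauchy--Schwarz inequality,
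\begin{equation}\label{eq:contract}
\begin{aligned}
|\langle\bu,\bG\bw\rangle|&\le\|(\bI-\bE^2)^{1/2}\bu\|\,\|(\bI-\bE^2)^{1/2}\bw\|+\tfrac12\|\bE\bu\|\,\|\bE\bw\|\\
&\le(1-\alpha^2/2)\|\bu\|\|\bw\| .
\end{aligned}
\end{equation}
Also $\|\bI-\bG\|\le3/2$. So \textsf{Property S} holds at scale $K$ with $\bH=2\alpha^{-2}\bI$ and $\kappa=3/\alpha^2$, and $\|(\bI-\bG)^{-1}\|\le2/\alpha^2$.

Let $\be_0$ be the unit vector of the input agent. For $\bx=\be_0$ we get $y_*=g/g_0$, and the other agents contribute at most $\sum_{t\ge0}4^{-t}=4/3$ to $\|\by\|^2$.

\medskip\noindent\emph{The DM's problem.} Let $\bz=0$ and $\bx^0=\be_0$. Let $\bC$ be diagonal, with entry $12\Lambda$ for the input agent and $48\Lambda^2/\alpha^4$ for all others. Suppose $f_1(\bx)\le\Lambda\min f_K$.

In a NO instance, $f_K(\be_0)\le3$. Hence $12\Lambda(x_0-1)^2\le3\Lambda$, and $x_0\ge1/2$.

In a YES instance, $f_K(0)=12\Lambda$, so $f_1(\bx)\le12\Lambda^2$. The coordinates of $\bx$ other than $x_0$ then have norm at most $\alpha^2/2$, and they move $\by$ by at most $1$. Let Nature use the parameters with $g\ge12\Lambda g_0$, or their negatives, with probability $1/2$ each. This distribution lies in $\cP_1$. If $x_0\ge1/2$, it gives $f_1(\bx)\ge\frac12(6\Lambda-1)^2>12\Lambda^2$, a contradiction. Hence $x_0<1/2$.

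So $\bx$ reveals the type of the graph. The instance is rational and has polynomial size.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:res}}

We first compare matrix-valued errors with scalar ones. Index the coordinates by $J$, and fix $\bc\in\R^J$. For a block diagonal matrix $\bX=\diag(\bX_j)_{j\in J}$ with real $m\times m$ blocks, put
\[
g(\bX)=(\bc\otimes\bI_m)^\trans\big(\bI-\bX(\bA\otimes\bI_m)\big)^{-1}\bX(\bb\otimes\bI_m)\in\R^{m\times m},
\]
where $\otimes$ is the Kronecker product. For $m=1$ this is $g(\Delta)=\langle\bc,(\bI-\Delta\bA)^{-1}\Delta\bb\rangle$.

\begin{lemma}\label{lem:scalar}
Let $\|\bA\|\le1$, and suppose that $|g(\Delta)|\le F$ for all real diagonal $\Delta$ with $\|\Delta\|\le1/8$. Let $\rho>0$ and $\lambda=6000\rho$ satisfy $8\lambda^2m\le1$. If $\|\bX_j\|\le\rho$ for all $j$, then for every integer $L\ge0$,
\[
\|g(\bX)\|\le e^{2\lambda^2mL}\Big(F+(3/4)^L\|\bb\|\|\bc\|\Big).
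\]
\end{lemma}

\begin{proof}
A \emph{state} consists of a set $S\subseteq J$ and a real diagonal matrix $\Delta=\diag(\delta_j)$ that vanishes on $S$ and has $\|\Delta\|\le1/8$. To a state we attach
\[
\bY=\Delta\otimes\bI_m+\bX_S\qquad\text{and}\qquad\bw=(\bI-\bA\Delta)^{-1}\bb ,
\]
where $\bX_S$ keeps only the blocks in $S$. Write $\hat\bA=\bA\otimes\bI_m$. All inverses below have norm at most $2$.

For two states and vectors $\zeta,\psi\in\R^m$, the resolvent identity gives
\begin{equation}\label{eq:id}
\big\langle\zeta,(g(\bY')-g(\bY))\psi\big\rangle=\sum_j\big\langle\bp_j,(\bY'_j-\bY_j)\hat\bw'_j\big\rangle ,
\end{equation}
where $\bp=(\bI-\hat\bA^\trans\bY^\trans)^{-1}(\bc\otimes\zeta)$ and $\hat\bw'=(\bI-\hat\bA\bY')^{-1}(\bb\otimes\psi)$ have components in $\R^m$. It also gives
\begin{equation}\label{eq:pert}
\|\bw'-\bw\|\le2\|(\Delta'-\Delta)\bw\|,\qquad\|\hat\bw'-\bw'\otimes\psi\|\le2\rho\|\bw'_{S'}\|\|\psi\| .
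\end{equation}
For the second bound, note that $(\bI-\hat\bA\bY')(\hat\bw'-\bw'\otimes\psi)=\hat\bA\bX_{S'}(\bw'\otimes\psi)$.

We claim that every state has a successor with
\begin{equation}\label{eq:step}
\|\bw'_{S'}\|\le\tfrac34\|\bw_S\|\qquad\text{and}\qquad\|g(\bY')\|\ge e^{-2\lambda^2m}\|g(\bY)\| .
\end{equation}
The lemma follows from this claim. Start from $S=J$, where $\bY=\bX$ and $\bw=\bb$, and take $L$ steps. In the final state, apply \eqref{eq:id} with $\bY'=\Delta\otimes\bI_m$. This gives
\[
\|g(\bY)\|\le|g(\Delta)|+2\rho\|\bc\|\|\bw_S\|\le F+(3/4)^L\|\bb\|\|\bc\| .
\]

To prove the claim, choose unit vectors $\zeta$ and $\psi_0$ with $g(\bY)^\trans\zeta=\|g(\bY)\|\psi_0$, and let $\bp$ be as in \eqref{eq:id}. Suppose first that $\bp_j=0$ for every $j\in S$ with $w_j\ne0$. Remove these indices from $S$ and leave $\Delta$ unchanged. Then $\bw'_{S'}=0$ and the right side of \eqref{eq:id} vanishes, so \eqref{eq:step} holds. From now on we exclude this case.

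\medskip\noindent\emph{Choosing the group.} For $s>0$, let
\[
\beta(s)=\sum\big\{w_j^2:\ j\in S,\ \|\bp_j\|\ge s|w_j|\big\}.
\]
Let $t$ maximize $\sqrt s\,\beta(s)$, and write $\beta=\beta(t)>0$. Thus $\beta(s)\le\beta\sqrt{t/s}$ for all $s$, and $\beta\le\|\bw_S\|^2$. Define
\[
W=\{j\in S:\|\bp_j\|<16t|w_j|\},\qquad W_1=\{j\in W:\|\bp_j\|\ge t|w_j|\},\qquad S'=S\setminus W .
\]
Then $\|\bw_{S'}\|^2=\beta(16t)\le\beta/4$, and so $\frac34\beta\le\|\bw_{W_1}\|^2\le\beta$. Moreover,
\begin{equation}\label{eq:weak}
\sum_{j\in W}\|\bp_j\||w_j|\le\int_0^{16t}\beta(s)\,ds\le8t\beta,\qquad\|\bp_W\|\le\sqrt{16t\cdot8t\beta}\le12t\sqrt\beta .
\end{equation}

\noindent\emph{Tilting the input.} Let $\psi=\psi_0+\lambda Z$, with $Z$ a standard Gaussian vector in $\R^m$. For $j\in W_1$, the event $|\langle\bp_j,\psi\rangle|<\lambda\|\bp_j\|/10$ has probability at most $0.08$, by the bound on the Gaussian density. By Markov's inequality, with probability at least $0.76$ the indices for which it occurs carry at most a third of $\|\bw_{W_1}\|^2$. With probability at least $1/2$ we have $\|Z\|^2\le2m$. Fix an outcome with both properties. Then $\|\psi-\psi_0\|^2\le2\lambda^2m\le1/4$, and the set
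\[
W_2=\{j\in W_1:|\langle\bp_j,\psi\rangle|\ge\lambda\|\bp_j\|/10\}
\]
satisfies $\beta/2\le\|\bw_{W_2}\|^2\le\beta$.

\medskip\noindent\emph{Choosing the numbers.} Set
\[
\delta_j'=\frac{\lambda t\,w_j}{80\,\langle\bp_j,\psi\rangle}\quad(j\in W_2),\qquad\delta_j'=\delta_j\quad(j\notin W_2).
\]
Then $|\delta_j'|\le1/8$, and $\delta_j'=0$ on $S\setminus W_2$. By \eqref{eq:pert}, $\|\bw'-\bw\|\le\frac14\|\bw_{W_2}\|\le\frac14\sqrt\beta$. Hence $\|\bw'_{S'}\|\le\frac34\sqrt\beta$, which proves the first half of \eqref{eq:step}. Since $\|\psi\|\le3/2$, the remainder $\br=\hat\bw'-\bw'\otimes\psi$ has $\|\br\|\le3\rho\sqrt\beta$.

The right side of \eqref{eq:id} equals
\[
\sum_{j\in W_2}\delta_j'w_j'\langle\bp_j,\psi\rangle-\sum_{j\in W}w_j'\langle\bp_j,\bX_j\psi\rangle+\sum_{j\in W}\big\langle\bp_j,(\delta_j'\bI_m-\bX_j)\br_j\big\rangle .
\]
The first sum is
\[
\frac{\lambda t}{80}\langle\bw_{W_2},\bw'\rangle\ge\frac{\lambda t}{80}\cdot\frac34\|\bw_{W_2}\|^2\ge\frac{3\lambda t\beta}{640}\ge28\rho t\beta .
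\]
By \eqref{eq:weak}, the second is at most $\frac32\rho\,(8t\beta+12t\sqrt\beta\cdot\frac14\sqrt\beta)\le17\rho t\beta$ in absolute value. The third is at most $\frac14\cdot12t\sqrt\beta\cdot3\rho\sqrt\beta=9\rho t\beta$ in absolute value. The total is therefore nonnegative, and
\[
\|g(\bY')\|\ge\frac{\langle\zeta,g(\bY)\psi\rangle}{\|\psi\|}=\|g(\bY)\|\frac{\langle\psi_0,\psi\rangle}{\|\psi\|}\ge\|g(\bY)\|\sqrt{1-\|\psi-\psi_0\|^2}.
\]
Since $\sqrt{1-x}\ge e^{-x}$ on $[0,1/4]$, the second half of \eqref{eq:step} follows.
\end{proof}

The next lemma is due to \citet{Krivine74}. Call a seminorm $\nu$ \emph{monotone} if $|\bw|\le|\bw'|$ implies $\nu(\bw)\le\nu(\bw')$.

\begin{lemma}\label{lem:kriv}
Let $\nu$ be a monotone seminorm and $\bB$ a real matrix. Let $\bu_j$ be Euclidean vectors with lengths $\sigma_j$. Then
\[
\nu\Big(\big(\big\|\textstyle\sum_j\bB_{ij}\bu_j\big\|\big)_i\Big)\le2\max_\Delta\nu(\bB\Delta\sigma),
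\]
where $\Delta$ ranges over real diagonal matrices with $\|\Delta\|\le1$.
\end{lemma}

\begin{proof}
Grothendieck's inequality states that $\sum_{ij}\bN_{ij}\langle\mathbf v_i,\mathbf v_j'\rangle\le K_G\max_{s_i,t_j=\pm1}\sum_{ij}\bN_{ij}s_it_j$ for every real matrix $\bN$ and all unit vectors, with $K_G<2$ \citep{Krivine79}. A monotone seminorm is a supremum of functions $\sum_i\mu_i|w_i|$ with $\mu\ge0$. For each such $\mu$, apply the inequality to $\bN_{ij}=\mu_i\bB_{ij}\sigma_j$ and the directions of the vectors $\sum_j\bB_{ij}\bu_j$ and $\bu_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
For $k\ge1$, let
\[
\Gamma_k(\bw)=\max\|\bT\Delta_k\bA\Delta_{k-1}\cdots\bA\Delta_1\bw\|,
\]
where the maximum is over real diagonal matrices $\Delta_1,\dots,\Delta_k$ of norm at most $1$. Let $\nu(\bw)=\sup_{k\ge1}(4\gamma)^k\Gamma_k(\bw)$. This is a finite monotone seminorm. For every diagonal $\Delta$ with $\|\Delta\|\le1$, it satisfies
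\begin{equation}\label{eq:nu}
4\gamma\|\bT\Delta\bw\|\le\nu(\bw)\qquad\text{and}\qquad4\gamma\,\nu(\bA\Delta\bw)\le\nu(\bw).
\end{equation}

\noindent\emph{Step 1: $\nu(\bb)\le2F$.} The choice of $L$ gives $(3/4)^L\kappa\le1$. For $k>L$, we therefore have $(4\gamma)^k\Gamma_k(\bb)\le(3/4)^L\|\bT\|\|\bb\|\le F$.

Now let $k\le L$. Choose $\Delta_1,\dots,\Delta_k$ and a unit vector $\mathbf v$ with $\Gamma_k(\bb)=\langle\mathbf v,\bT\Delta_k\bA\cdots\bA\Delta_1\bb\rangle$. Put $\bc=\bT^\trans\mathbf v$, $m=k+1$, and $\rho=8\gamma$. We use the standard encoding of an ordered product by weighted shifts. With $\be_0,\dots,\be_k$ the basis of $\R^m$, let
\[
\bX_j=\rho\sum_{a=1}^k(\Delta_a)_{jj}\,\be_a\be_{a-1}^\trans .
\]
Then $\|\bX_j\|\le\rho$. In the Neumann series of $g(\bX)$, only the term with $k$ factors $\bX$ carries $\be_0$ to $\be_k$. Hence $\langle\be_k,g(\bX)\be_0\rangle=\rho^k\Gamma_k(\bb)$. Here $\lambda=6000\rho$ satisfies $\lambda^2=1/(16L)$, so $8\lambda^2m\le1$. Lemma~\ref{lem:scalar} gives
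\[
\rho^k\Gamma_k(\bb)\le e^{(k+1)/8}\cdot2F\le2^k\cdot2F .
\]
Thus $(4\gamma)^k\Gamma_k(\bb)\le2F$.

\medskip\noindent\emph{Step 2: Duality.} Since $\gamma\|\bA\|<1$, a large multiple of $\bI$ is strictly feasible in \eqref{eq:sdp}. The constraint $\bD\succeq\gamma^2\bA^\trans\bD\bA$ forces $\bD\succeq0$, by iteration. Adding a positive multiple of $\bI$ preserves feasibility, so the requirement $\bD\succ0$ does not affect the infimum. By semidefinite duality, with the dual variable written as a Gram matrix,
\[
\mathrm{SDP}_\gamma=\max\Big\{\sum_i\big\|\textstyle\sum_j\bT_{ij}\bu_j\big\|^2:\ \|\bu_j\|^2=b_j^2+\gamma^2\big\|\sum_l\bA_{jl}\bu_l\big\|^2\text{ for all }j\Big\}.
\]
Take optimal vectors and let $\sigma_j=\|\bu_j\|$. Then $\sigma_j\le|b_j|+\gamma\|\sum_l\bA_{jl}\bu_l\|$. Lemma~\ref{lem:kriv} and \eqref{eq:nu} give $\nu(\sigma)\le\nu(\bb)+\frac12\nu(\sigma)$, so $\nu(\sigma)\le4F$. Apply Lemma~\ref{lem:kriv} again, this time to $\bT$ and the Euclidean norm. We obtain
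\[
\sqrt{\mathrm{SDP}_\gamma}\le\frac{2\nu(\sigma)}{4\gamma}\le\frac{2F}\gamma .\qedhere
\]
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:depth}}

\begin{proof}
Define the tier of an uncertain link as the largest number of uncertain links on a walk that ends with it. In the proof of Theorem~\ref{thm:main}, take $P_e=\Omega^{\operatorname{tier}(e)}$ and $Q_e=\bar v_e/(5P_e)$. Because $\bR$ is a polynomial in $\bM$, the entry $\bA_{ee'}$ vanishes unless $\operatorname{tier}(e)>\operatorname{tier}(e')$. So $\|\bA\|\le1$ for large $\Omega$. Also $\det(\bI-\Delta\bA)=1$ for every diagonal $\Delta$, which makes $\bI-\bG$ invertible at every scale.

We claim that Lemma~\ref{lem:scalar} holds here with $L=\ell$ and without the term $(3/4)^L\|\bb\|\|\bc\|$. In step $l$, let $W$ be tier $l$. All lower tiers are already scalar, so $\hat\bw_j'=w_j\psi$ for $j\in W$. Choose $\psi$ as in the lemma, using the weights $\|\bp_j\||w_j|$ in place of $w_j^2$. Set $\delta_j'=\frac18\sgn(w_j\langle\bp_j,\psi\rangle)$ on $W$. The right side of \eqref{eq:id} is then at least
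\[
\Big(\frac18\cdot\frac\lambda{10}\cdot\frac23-\frac32\rho\Big)\sum_{j\in W}\|\bp_j\||w_j|\ge0 .
\]
So the second half of \eqref{eq:step} holds, and $S$ is empty after $\ell$ steps. This proves the claim.

Since $\Gamma_k=0$ for $k>\ell$, the proof of Theorem~\ref{thm:res} now gives \eqref{eq:sdpF} with $\gamma=1/(192000\sqrt\ell)$. Steps 2 and 3 in the proof of Theorem~\ref{thm:main} apply unchanged. For the converse, the networks in the proof of Theorem~\ref{thm:hard} have depth at most $2mk=O(K^2\log2\Lambda)$.
\end{proof}

\end{document}
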